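\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ab}{\mathrm{ab}}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\kc{\mathfrak{c}}

\begin{document}

\title[Embedding problems over fields of meromorphic functions]
{Embedding problems over fields of meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a connected normal Stein space of positive dimension, for instance $\C^n$. We show that the field of meromorphic functions on $S$ is Hilbertian, and we prove the conjecture of D\`ebes and Deschamps for this field: all its finite split embedding problems have proper solutions. More precisely, its absolute Galois group is semi-free. We deduce that this group is free when $S$ is a curve, and we establish the analogue of Shafarevich's freeness conjecture when $S$ is a surface.
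\end{abstract}

\maketitle

\section{Introduction}

\subsection{Galois theory of Stein spaces}

Throughout this article, $S$ is a connected normal Stein space of dimension $\geq 1$, and $\cM(S)$ is its field of meromorphic functions. The basic example is $\cM(\C^n)$, the fraction field of the ring of entire functions in $n$ variables. We write $\Gal_F$ for the absolute Galois group of a field $F$.

Finite extensions of $\cM(S)$ correspond to finite ramified coverings of $S$. The group $\Gal_{\cM(S)}$ is therefore assembled from the fundamental groups of the complements of all analytic hypersurfaces of $S$. Earlier work on this group has mostly concerned its cohomology. It has cohomological dimension $1$ if $S$ is a curve, by a theorem of M.\,Artin (see \cite[Proposition~3.7]{Gur}), and cohomological dimension $2$ if $S$ is a surface, by a theorem of Benoist \cite{Ben}.

Our goal is to study, in all dimensions, the finite quotients of $\Gal_{\cM(S)}$ and the way they fit together.

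\subsection{Embedding problems}

A \textit{finite embedding problem} over a field $F$ is a pair of continuous surjective homomorphisms
\begin{equation}
\label{EP}
(\rho:\Gal_F\to\Gamma,\ \alpha:G\to\Gamma),
\end{equation}
where $G$ and $\Gamma$ are finite groups. Its \textit{kernel} is $N:=\ker(\alpha)$, and it is \textit{split} if $\alpha$ has a section. A \textit{weak solution} is a continuous homomorphism $\psi:\Gal_F\to G$ with $\alpha\circ\psi=\rho$. It is a \textit{proper solution} if it is surjective. Split embedding problems always have weak solutions.

Recall that a field $F$ of characteristic $0$ is \textit{Hilbertian} if, given finitely many irreducible polynomials $P_i\in F[t,X]$ of positive degree in $X$, there are infinitely many $\varphi\in F$ for which all the $P_i(\varphi,X)$ are irreducible in $F[X]$. D\`ebes and Deschamps \cite{DD} conjectured that \textit{every finite split embedding problem over a Hilbertian field has a proper solution}. The case $F=\Q$ and $\Gamma=1$ is the inverse Galois problem. We first check that $\cM(S)$ falls within the scope of this conjecture.

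\begin{thm}[Theorem \ref{thHilb+}]
\label{thHilb}
The field $\cM(S)$ is Hilbertian.
\end{thm}

The main known cases of the conjecture involve \textit{ample} (or \textit{large}) fields: those over which any smooth curve with a rational point has infinitely many. Pop \cite{Pop96} proved it for ample Hilbertian fields and for function fields of curves over ample fields. It holds for the fields $k((x_1,\dots,x_n))$ with $n\geq 2$, by work of Harbater and Stevenson \cite{HS}, Paran \cite{Par} and Pop \cite{Pop10}, and the last reference shows that these fields are ample. Fraction fields of complex Banach algebras without zero divisors are ample too, by a theorem of Fehm and Paran \cite{FP11}. The closest precedent in a noncompact analytic setting is \cite{FP14}, where certain split embedding problems are solved over the open arithmetic disc.

The fields $\cM(\C^n)$ are not ample (see Proposition \ref{propnotample}). For their algebraic counterparts $\C(x_1,\dots,x_n)$, the conjecture is, to our knowledge, open as soon as $n\geq 2$. Our main result settles it in Stein geometry, in all dimensions and with no restriction on the kernel or on the ramification of $\rho$.

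\begin{thm}[Theorem \ref{thEP+}]
\label{thEP}
Any finite embedding problem over $\cM(S)$ that has a weak solution has a proper solution. In particular, any finite split embedding problem over $\cM(S)$ has a proper solution.
\end{thm}

When $S$ is a curve, Theorem \ref{thEP} can also be deduced from the freeness of fundamental groups of open Riemann surfaces. The difficulty lies in dimension $\geq 2$. A proper solution must in general ramify along new hypersurfaces. These meet each other and the branch locus of $\rho$, and every such intersection imposes relations on the monodromy.

\subsection{Freeness}

We actually construct as many solutions as cardinality permits. Weak solutions $(\psi_i)_{i\in I}$ of \eqref{EP} are said to be \textit{proper and independent} if, for all distinct $i_1,\dots,i_k\in I$, the homomorphism
\begin{equation}
\label{indep}
(\psi_{i_1},\dots,\psi_{i_k}):\Gal_F\to G\times_{\Gamma}\dots\times_{\Gamma}G
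\end{equation}
is surjective (see \cite[Lemma 2.5]{BHH}). Following Bary-Soroker, Haran and Harbater \cite[Definition 3.2]{BHH}, a profinite group of infinite rank $\kappa$ is \textit{semi-free} if each of its finite split embedding problems with nontrivial kernel has $\kappa$ proper and independent solutions. Let $\kc$ be the cardinality of the continuum.

\begin{thm}[Corollary \ref{corsemifree}]
\label{thsemifree}
The group $\Gal_{\cM(S)}$ is semi-free of rank $\kc$.
\end{thm}

Douady \cite{Dou} deduced from Riemann's existence theorem that $\Gal_{\C(x)}$ is a free profinite group. Combining Theorem \ref{thsemifree} with Artin's theorem gives the corresponding statement for noncompact Riemann surfaces.

\begin{thm}[Theorem \ref{thfree+} (i)]
\label{thcurve}
If $S$ has dimension $1$, then $\Gal_{\cM(S)}$ is a free profinite group of rank $\kc$.
\end{thm}

Let $F^{\ab}$ denote the maximal abelian extension of a field $F$. Shafarevich's conjecture predicts that $\Gal_{\Q^{\ab}}$ is free. Harbater \cite{Har09} proved its analogue for the two-dimensional local field $k((x,y))$, where $k$ is separably closed. For a Stein surface $S$, Benoist \cite{Ben} showed that $\cM(S)^{\ab}$ has cohomological dimension $1$, so that its absolute Galois group is projective. We strengthen projectivity to freeness.

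\begin{thm}[Theorem \ref{thfree+} (ii)]
\label{thsurface}
If $S$ has dimension $2$, then $\Gal_{\cM(S)^{\ab}}$ is a free profinite group of rank $\kc$.
\end{thm}

\subsection{Regular solutions}

A stronger conjecture of \cite{DD} asks for solutions over $F(z)$ that do not enlarge the field of constants more than $\rho$ does. We do not prove this for $F=\cM(S)$. We obtain a variant in which the dependence on $z$ is allowed to be transcendental. In its statement, $T\to S$ is the ramified covering with Galois group $\Gamma$ defined by $\rho$.

\begin{thm}[Theorem \ref{thregular+}]
\label{thregular}
Assume that the embedding problem \eqref{EP} over $\cM(S)$ has a weak solution. There exists a connected normal ramified covering $Y\to S\times\C$ with Galois group $G$ such that $Y/N\simeq T\times\C$ and such that $\cM(T)$ is algebraically closed in $\cM(Y)$.
\end{thm}

\subsection{Strategy of the proof}

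We start from a family of coverings of $\P^1$ with the desired ramification, defined only near a compact subset $K$ of $S$. Analytic continuation turns it into a multivalued family over all of $S$, with finitely many determinations. Over any larger compact set, we assemble these determinations into a single-valued family, by placing them in disjoint small discs of a new copy of $\P^1$. The discs shrink to points wherever two determinations collide. The Oka--Weil theorem allows us to arrange that the disc containing the original family does not degenerate over $K$. Rescaling this disc, we recover the original family on as large a part of $K\times\C$ as we wish (Proposition \ref{propstep}).

Iterating along an exhaustion of $S$ produces a covering of an affine line bundle over $S$ (Theorem \ref{thextension}). By Cartan's Theorem B, this bundle has many sections, along which we pull the covering back.

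Gluing coverings placed in disjoint discs is the patching method of Harbater \cite{Har87}. Attaching all the conjugates of an object, so that the result descends, is an idea used by Pop \cite{Pop96} for coverings and by Koll\'ar \cite{Kol} for rational curves. Campana and Winkelmann \cite{CW} use an infinite sequence of gluings to construct entire curves. The point specific to our argument is that the rescaling makes patching compatible with an exhaustion of the base, which compensates for the failure of ampleness.

\section{Preliminaries}

\subsection{Analytic coverings}
\label{parcov}

Complex spaces are Hausdorff and second-countable. We call a subset \textit{thin} if it is closed, analytic and nowhere dense. We set $\D_r:=\{z\in\C\mid |z|<r\}$. We use freely Riemann's extension theorem on normal spaces \cite[Chap.\,7]{GRCoh} and Cartan's Theorem B \cite{GRStein}. We also use the Oka--Weil theorem: if $K$ is an $\cO(X)$-convex compact subset of a reduced Stein space $X$, any holomorphic function near $K$ is a uniform limit on $K$ of elements of $\cO(X)$ (see \cite[\S 2.3]{For}).

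An \textit{analytic covering} of a normal complex space $X$ is a finite holomorphic map $p:Y\to X$ with $Y$ normal, for which there exists a thin set $Z\subset X$ such that $p^{-1}(Z)$ is thin and $p$ is unramified (a local biholomorphism) above $X\setminus Z$. The next theorem is due to Grauert and Remmert (see \cite[Exp.\,XII, Th\'eor\`eme 5.4]{SGA1}).

\begin{thm}
\label{thGR}
Let $Z$ be a thin subset of a normal complex space $X$. Restriction to $X\setminus Z$ is an equivalence from the category of analytic coverings of $X$ that are unramified above $X\setminus Z$ to the category of finite topological coverings of $X\setminus Z$.
\end{thm}

Let $G$ be a finite group. A \textit{$G$-covering} of $X$ is an analytic covering $Y\to X$ with a right action of $G$ that makes it a $G$-torsor outside a thin set. Its \textit{branch locus} is the image in $X$ of the set of points of $Y$ with nontrivial stabilizer. It is thin, and $Y$ is a $G$-torsor over its complement.

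Let $f:X'\to X$ be a holomorphic map of normal spaces such that the inverse image of the branch locus of $Y$ is thin. Pulling back $Y$ outside this set and applying Theorem \ref{thGR} defines a $G$-covering $f^*Y$ of $X'$. Wherever $f$ is a submersion between manifolds, $f^*Y$ is the ordinary fiber product, as the latter is then normal.

Assume that $X$ is a connected normal Stein space. Then $Y\mapsto\cM(Y)$ is an anti-equivalence between analytic coverings of $X$ and finite \'etale $\cM(X)$-algebras (see the generalities on Stein spaces in \cite{Ben}). Consequently, isomorphism classes of $G$-coverings $Y\to X$ correspond to conjugacy classes of continuous homomorphisms $\psi:\Gal_{\cM(X)}\to G$. The stabilizers of the connected components of $Y$ are the conjugates of the image of $\psi$.

\subsection{Lifts}
\label{parlifts}

Fix a finite embedding problem \eqref{EP} over $\cM(S)$, with kernel $N$, and let $T\to S$ be the connected $\Gamma$-covering associated with $\rho$.

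Let $X$ be a normal complex space with a holomorphic map to $S$. A \textit{lift} over $X$ is a $G$-covering $Y\to X$ endowed with a holomorphic map $Y\to T$ over $S$ that is equivariant with respect to $\alpha$. A weak solution of \eqref{EP} gives rise to a lift over $S$. Conversely, a lift over $S$ defines a homomorphism $\psi$ such that $\alpha\circ\psi$ is conjugate to $\rho$. As $\alpha$ is surjective, some conjugate of $\psi$ is a weak solution.

An unramified lift over the complement of a thin subset of $X$ extends uniquely to a lift over $X$. Indeed, the $G$-covering extends by Theorem \ref{thGR}, and the map to $T$ extends by Riemann's theorem because $T\to S$ is finite. Similarly, an isomorphism between two lifts that is defined outside a thin set extends. In particular, the pullback operation of \S\ref{parcov} applies to lifts, when $f$ is a map over $S$.

\subsection{A surjectivity criterion}

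We will detect the properness and the independence of solutions by means of ramification.

\begin{lem}
\label{lemcriterion}
Let $X$ be a connected normal Stein space. Let $G'$ be a finite group, and let $Y$ and $Y'$ be the coverings of $X$ associated with continuous homomorphisms $\psi:\Gal_{\cM(X)}\to G$ and $\psi':\Gal_{\cM(X)}\to G'$. Assume that $\alpha\circ\psi$ is surjective, and that each $g\in N$ fixes a point of $Y$ whose image in $X$ is not in the branch locus of $Y'$. Then $N\subset\psi(\ker(\psi'))$.
\end{lem}

\begin{proof}
Set $N_1:=N\cap\psi(\ker(\psi'))$. Let $Y''$ be the $(G'\times G)$-covering associated with $(\psi',\psi)$. Outside the branch locus of $Y'$, it coincides with $Y'\times_XY$. For $g\in N$, the element $(1,g)$ therefore fixes a point of $Y''$, and hence stabilizes a connected component of $Y''$. It follows that a conjugate of $(1,g)$ lies in the image of $(\psi',\psi)$, so that a conjugate of $g$ lies in $N_1$. We have shown that $N$ is the union of the $G$-conjugates of $N_1$.

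The image $G_1$ of $\psi$ normalizes $N_1$, and $G=NG_1$ because $\alpha\circ\psi$ is surjective. The $G$-conjugates of $N_1$ are thus its $N$-conjugates. As a finite group is never the union of the conjugates of a proper subgroup, one has $N_1=N$.
\end{proof}

\section{Hilbertianity and ampleness}

\subsection{Hilbert's irreducibility theorem}

The idea of the following proof is that the graph of a function with a large derivative is locally close to a vertical line.

\begin{thm}
\label{thHilb+}
The field $F:=\cM(S)$ is Hilbertian.
\end{thm}

\begin{proof}
Let $P_1,\dots,P_k\in F[t,X]$ be irreducible of positive degree in $X$. After rescaling $X$ by the leading coefficient of $P_i$, we may assume that each $P_i$ is monic in $X$. Let $F'/F$ be a finite Galois extension over which each $P_i$ is a product of absolutely irreducible polynomials $P_{i,j}\in F'[t,X]$, monic in $X$. For fixed $i$, the group $\Gal(F'/F)$ permutes the $P_{i,j}$ transitively. Write $F'=\cM(S')$ for a connected analytic covering $S'\to S$.

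Let $O\subset S'$ be the complement of a thin set, chosen so that $O$ is nonsingular, so that $O\to S$ is a local biholomorphism, and so that the coefficients of the $P_{i,j}$ are holomorphic on $O$. Let $\Omega\subset O\times\C$ be the dense open set of those $(s,z)$ such that all the polynomials $P_i(s;z,X)\in\C[X]$ are separable. The equation $P_{i,j}=0$ defines a finite unramified covering $Y_{i,j}\to\Omega$.

By the Bertini--Noether theorem \cite[Proposition 9.4.3]{FJ}, one can find $(s_0,z_0)\in\Omega$ such that all the $P_{i,j}(s_0;t,X)\in\C[t,X]$ are irreducible. The restriction of $Y_{i,j}$ to $\Omega_0:=\{z\in\C\mid (s_0,z)\in\Omega\}$ is then a smooth irreducible algebraic curve, and hence is connected. Choose finitely many loops $\gamma_l$ in $\Omega_0$, based at $z_0$, that generate $\pi_1(\Omega_0,z_0)$. Their monodromies generate a transitive permutation group of the fiber of $Y_{i,j}$ at $(s_0,z_0)$.

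As $S$ is Stein, there exists $h\in\cO(S)$ which, viewed as a function on $S'$, satisfies $h(s_0)=0$ and $dh(s_0)\neq 0$. Let $\sigma:\D_{\varepsilon}\to O$ be a holomorphic map with $\sigma(0)=s_0$ and $h\circ\sigma=\mathrm{id}$. For $\lambda>0$ large, consider the function $\varphi_{\lambda}:=z_0+\lambda h\in F$ and the loops $\gamma_{l,\lambda}:=\sigma((\gamma_l-z_0)/\lambda)$ in $O$, based at $s_0$. The image of $\gamma_{l,\lambda}$ in the graph of $\varphi_{\lambda}$ is the loop $(\gamma_{l,\lambda},\gamma_l)$, which converges uniformly to $(s_0,\gamma_l)$ as $\lambda\to\infty$. For $\lambda$ large, these two loops are therefore homotopic in $\Omega$, with fixed base point.

It follows that the pullback of $Y_{i,j}$ to $\{s\in O\mid (s,\varphi_{\lambda}(s))\in\Omega\}$ has transitive monodromy. We deduce that $P_{i,j}(\varphi_{\lambda},X)$ is irreducible over $F'$. Indeed, the coefficients of a monic factor are locally bounded, hence holomorphic on $O$, so a nontrivial factorization would disconnect this covering. The separable polynomial $P_i(\varphi_{\lambda},X)$ is thus a product of irreducible polynomials over $F'$ that are permuted transitively by $\Gal(F'/F)$. It is therefore irreducible over $F$, for all $i$ and all large $\lambda$.
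\end{proof}

\subsection{A curve with four rational points}

The next proposition explains why Theorem \ref{thEP} does not follow from Theorem \ref{thHilb+} and from Pop's theorem on ample Hilbertian fields.

\begin{prop}
\label{propnotample}
For $n\geq 1$, the field $\cM(\C^n)$ is not ample.
\end{prop}

\begin{proof}
Let $w$ be a coordinate on $\C^n$. The equations $u^2=1+x^6$ and $v^2=1+(wx)^6$ define a smooth geometrically integral affine curve over $\cM(\C^n)$. Let $(x,u,v)$ be a rational point. A holomorphic map from $\C$ to a compact Riemann surface of genus $2$ is constant. Applying this to the restrictions of $(x,u)$ and $(wx,v)$ to all lines through a general point of $\C^n$ shows that $x$ and $wx$ are constant. Hence $x=0$, and the curve has exactly four rational points.
\end{proof}

\section{Extending families of coverings of the line}
\label{secext}

In Sections \ref{secext} and \ref{secEP}, we keep the notation of \S\ref{parlifts}. We assume that \eqref{EP} has a weak solution, and we let $Q\to S$ be the associated lift.

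\subsection{Polynomial lifts}

Consider a monic polynomial $B\in\cO(S)[z]$ of positive degree with nonzero discriminant, and a thin subset $Z\subset S$. We say that $(B,Z)$ is \textit{admissible} if $Z$ contains the singular locus of $S$, the branch locus of $Q$ and the zero locus of the discriminant of $B$. We then set
$$X_{B,Z}:=((S\setminus Z)\times\P^1)\setminus\{(s,z)\in S\times\C\mid B(s,z)=0\}.$$
The projection $X_{B,Z}\to S\setminus Z$ is a locally trivial topological fibration, compatibly with the section $z=\infty$. Its fibers are spheres with $\deg(B)$ punctures.

Let $M$ be a complex manifold over $S\setminus Z$. A \textit{framed family} over $M$ is an unramified lift over $M\times_SX_{B,Z}$, together with an isomorphism of lifts between its restriction to $M\times\{\infty\}$ and the pullback of $Q$ to $M$. The following lemma is a variant of the usual construction of Hurwitz spaces (for which see \cite{FV}).

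\begin{lem}
\label{lemHurwitz}
There exist a finite unramified covering $p:H\to S\setminus Z$ of degree $m\geq 1$ and a framed family $\cP$ over $H$, such that any framed family over an open subset $O\subset S\setminus Z$ is isomorphic to the pullback of $\cP$ by a holomorphic section of $p$ over $O$.
\end{lem}

\begin{proof}
As the fibers of $X_{B,Z}\to S\setminus Z$ are connected, framed families have no nontrivial automorphisms. Their isomorphism classes over the open subsets of $S\setminus Z$ therefore form a sheaf of sets.

Let $O\subset S\setminus Z$ be a contractible open set over which the pointed fibration $X_{B,Z}$ is trivial, with fiber $\Sigma$. Trivialize $Q$ over $O$. The $G$-torsors on $O\times\Sigma$ endowed with an isomorphism with $Q$ along $O\times\{\infty\}$ are classified by $\Hom(\pi_1(\Sigma,\infty),G)$. The map to $T$ prescribed along $O\times\{\infty\}$ extends to the whole torsor if and only if the homomorphism takes values in $N$, and it then extends uniquely. Our sheaf is thus locally constant, with finite nonempty stalk $\Hom(\pi_1(\Sigma,\infty),N)$. Take $H$ to be its \'etal\'e space, and $\cP$ to be the tautological family.
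\end{proof}

Let $V\subset S$ be open. A \textit{polynomial lift} over $V$ is a lift over $V\times\P^1$ that extends a framed family over $V\setminus Z$, for some admissible pair $(B,Z)$. It is essential that $B$ and $Z$ be defined on all of $S$, although the lift is only defined over $V$.

\subsection{Enlarging the base}

By an \textit{affine automorphism} of $U\times\C$, we mean a map of the form $(s,z)\mapsto (s,u(s)+v(s)z)$, with coefficients $u\in\cO(U)$ and $v\in\cO(U)^{\times}$.

\begin{prop}
\label{propstep}
Let $K\subset S$ be an $\cO(S)$-convex compact subset, and let $Y$ be a polynomial lift over an open neighborhood $V$ of $K$. Fix a relatively compact open neighborhood $V'$ of $K$ in $S$, and fix $R>0$. Then there exist a polynomial lift $Y'$ over $V'$, an open neighborhood $U\subset V\cap V'$ of $K$, and an affine automorphism $a$ of $U\times\C$ with bounded coefficients, such that the lifts $a^*Y'$ and $Y$ are isomorphic over $U\times\D_R$.
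\end{prop}

\begin{proof}
Let $(B,Z)$ be an admissible pair for $Y$, and let $p:H\to S\setminus Z$, $m$ and $\cP$ be as in Lemma \ref{lemHurwitz}. The framed family underlying $Y$ is the pullback of $\cP$ by a section $\tau:V\setminus Z\to H$ of $p$. Use Theorem \ref{thGR} to extend $p$ to an analytic covering $p:S'\to S$. The possibly disconnected space $S'$ is Stein, being finite over $S$. As $\tau(V\setminus Z)$ is open and closed in $p^{-1}(V\setminus Z)$, Theorem \ref{thGR} also shows that $\tau$ extends to a section $\tau:V\to S'$ whose image is open and closed in $p^{-1}(V)$.

\smallskip
\textit{Step 1: the centers of the discs.}
The compact set $p^{-1}(K)$ is $\cO(S')$-convex. Apply the Oka--Weil theorem to the function equal to $0$ on $\tau(V)$ and to $1$ on the rest of $p^{-1}(V)$. We get $\theta\in\cO(S')$ such that
\begin{equation}
\label{eqtheta}
|\theta|<\tfrac13\textrm{ on }\tau(K)\quad\textrm{and}\quad|\theta-1|<\tfrac13\textrm{ on }p^{-1}(K)\setminus\tau(K).
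\end{equation}
Fix $s_0\in S\setminus Z$. After adding to $\theta$ a small general multiple of a function that separates the points of $p^{-1}(s_0)$, we may assume that $\theta$ is injective on $p^{-1}(s_0)$. As $p$ is proper, \eqref{eqtheta} remains true with $K$ replaced by an open neighborhood $U\subset V\cap V'$ of $K$.

\smallskip
\textit{Step 2: the radii of the discs.}
For $y\in H$ and $s\in S\setminus Z$, define
$$\delta(y):=\prod_{y'\in p^{-1}(p(y))\setminus\{y\}}(\theta(y)-\theta(y'))\quad\textrm{and}\quad\Delta(s):=\prod_{y\in p^{-1}(s)}\delta(y).$$
These holomorphic functions are locally bounded on $S'$ and $S$ respectively, so they extend to $\delta\in\cO(S')$ and $\Delta\in\cO(S)$. As $\Delta(s_0)\neq 0$, the set $Z_1:=Z\cup\{\Delta=0\}$ is thin. By \eqref{eqtheta}, one has $|\delta|\geq 3^{1-m}$ on $\tau(U\setminus Z)$, hence on $\tau(U)$ by continuity. In particular,
\begin{equation}
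\label{equnit}
\delta\circ\tau\in\cO(U)^{\times}.
\end{equation}

Set $H':=p^{-1}(V'\setminus Z_1)$. Since $V'$ is relatively compact, one can choose $r\geq R$ such that the roots of $B(s,\cdot)$ lie in $\D_r$ for all $s\in V'$, and $C\geq 1$ such that $2|\theta|\leq C$ on $p^{-1}(V')$. If $y\neq y'$ are points of $H'$ with $p(y)=p(y')$, then
\begin{equation}
\label{eqdelta}
0<|\delta(y)|\leq C^m\,|\theta(y)-\theta(y')|.
\end{equation}
Set $\varepsilon:=\delta/(4rC^m)\in\cO(S')$, and consider the local biholomorphism
$$\Phi:H'\times\D_{2r}\to (V'\setminus Z_1)\times\P^1,\qquad (y,z)\mapsto (p(y),\theta(y)+\varepsilon(y)z).$$
For $y\neq y'$ as above and $z,z'\in\D_{2r}$, the inequality \eqref{eqdelta} gives
$$|\varepsilon(y)z-\varepsilon(y')z'|<|\theta(y)-\theta(y')|.$$
It follows that $\Phi$ is injective, hence an open embedding.

\smallskip
\textit{Step 3: the new branch points.}
Let $b$ be the degree of $B$. For $s\in S\setminus Z_1$, set
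$$B'(s,w):=\prod_{y\in p^{-1}(s)}\varepsilon(y)^b\,B\Big(s,\frac{w-\theta(y)}{\varepsilon(y)}\Big).$$
This is a monic polynomial in $w$. Its coefficients are polynomial expressions in the $\theta(y)$, the $\varepsilon(y)$ and the coefficients of $B$. They are thus locally bounded on $S$, so that $B'\in\cO(S)[w]$. Over $V'\setminus Z_1$, the zero locus of $B'$ is the image by $\Phi$ of the zero locus of $B$. As $\Phi$ is injective, $B'(s,\cdot)$ has $mb$ distinct roots for $s\in V'\setminus Z_1$. The discriminant of $B'$ is therefore nonzero. Let $Z'$ be the union of $Z_1$ and of its zero locus. Then $(B',Z')$ is admissible, and $V'\setminus Z'=V'\setminus Z_1$.

\smallskip
\textit{Step 4: gluing.}
Let $\Omega_1$ be the image of $\Phi$. The set $\Phi(H'\times\overline{\D}_r)$ is proper over $V'\setminus Z'$, so its complement $\Omega_2$ in $(V'\setminus Z')\times\P^1$ is open. The open sets $\Omega_1$ and $\Omega_2$ cover $(V'\setminus Z')\times\P^1$. The second one contains the section at infinity and does not meet $\{B'=0\}$, and
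$$\Omega_1\cap\Omega_2=\Phi(H'\times\{r<|z|<2r\}).$$
Over $\Omega_1\setminus\{B'=0\}$, consider the unramified lift obtained by transporting $\cP$ by $\Phi$. Over $\Omega_2$, consider the pullback of $Q$.

By our choice of $r$, the lift $\cP$ is defined and unramified over $H'\times(\P^1\setminus\overline{\D}_r)$. As $\P^1\setminus\overline{\D}_r$ is a disc containing $\infty$, the framing of $\cP$ extends uniquely to an isomorphism between $\cP$ and the pullback of $Q$ over this set. Use this isomorphism to glue the two lifts over $\Omega_1\cap\Omega_2$. The result is a framed family over $V'\setminus Z'$, for the admissible pair $(B',Z')$. By \S\ref{parlifts}, it extends to a polynomial lift $Y'$ over $V'$.

In view of \eqref{equnit}, the formula
$$a(s,z):=(s,\theta(\tau(s))+\varepsilon(\tau(s))z)$$
defines an affine automorphism of $U\times\C$. Its coefficients are bounded because $U\subset V'$. For $s\in U\setminus Z'$ and $z\in\D_R$, one has $a(s,z)=\Phi(\tau(s),z)$. Consequently, both $a^*Y'$ and $Y$ are identified with $\tau^*\cP$ outside a thin subset of $U\times\D_R$. This identification extends over $U\times\D_R$ by \S\ref{parlifts}.
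\end{proof}

\subsection{Passing to the limit}

An \textit{affine line bundle} over $S$ is a holomorphic fiber bundle $E\to S$ with fiber $\C$ whose transition maps are affine automorphisms.

\begin{thm}
\label{thextension}
Let $K\subset S$ be an $\cO(S)$-convex compact subset, let $Y$ be a polynomial lift over an open neighborhood of $K$, and fix $R>0$. There exist an affine line bundle $E\to S$, a lift $Y_{\infty}$ over $E$, an open neighborhood $U$ of $K$, and an affine trivialization $E|_U\simeq U\times\C$ in which $Y_{\infty}$ is isomorphic to $Y$ over $U\times\D_R$.
\end{thm}

\begin{proof}
Set $K_0:=K$, and let $Y_0$ be the restriction of $Y$ to a relatively compact open neighborhood $V_0$ of $K_0$. As $S$ is Stein, one can complete these to an exhaustion
$$K_0\subset V_0\subset K_1\subset V_1\subset\cdots$$
of $S$, where the $K_j$ are $\cO(S)$-convex compact subsets and the $V_j$ are relatively compact open subsets. Set $R_0:=R$.

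Assume that a polynomial lift $Y_j$ over $V_j$ and a radius $R_j$ have been constructed. Proposition \ref{propstep} provides a polynomial lift $Y_{j+1}$ over $V_{j+1}$, an open set $U_j$ with $K_j\subset U_j\subset V_j$, an affine automorphism $a_j$ of $U_j\times\C$ with bounded coefficients, and an isomorphism
\begin{equation}
\label{eqtransition}
a_j^*Y_{j+1}\simeq Y_j\quad\textrm{over}\quad W_j:=U_j\times\D_{R_j}.
\end{equation}
Note that $U_0\subset\dots\subset U_j$. As $a_0,\dots,a_j$ have bounded coefficients, we can choose $R_{j+1}$ so large that
\begin{equation}
\label{eqradii}
a_j\circ\dots\circ a_i\,(U_i\times\D_{R_j+j})\subset U_i\times\D_{R_{j+1}}\quad\textrm{for }0\leq i\leq j.
\end{equation}
This completes the inductive construction.

Let $E$ be the increasing union of the $U_j\times\C$ along the open embeddings $a_j:U_j\times\C\to U_{j+1}\times\C$. It is an affine line bundle over $S$, trivialized over each $U_j$. By \eqref{eqradii}, the $W_j$ form an increasing sequence of open subsets of $E$ that cover $E$. The isomorphisms \eqref{eqtransition} allow us to glue the $Y_j|_{W_j}$ into a normal complex space $Y_{\infty}$, finite over $E$, with an action of $G$ and an equivariant map to $T$. The branch loci of the $Y_j|_{W_j}$ are respected by \eqref{eqtransition}, so their union is a thin subset of $E$, outside which $Y_{\infty}$ is a $G$-torsor. Hence $Y_{\infty}$ is a lift over $E$, and we may take $U:=U_0$.
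\end{proof}

\begin{rem}
The thin sets $Z'$ created at the successive steps may accumulate in $S$. This is harmless: by \eqref{eqtransition}, the covering of $W_j$ is not modified after step $j$.
\end{rem}

\section{Solving embedding problems}
\label{secEP}

\subsection{Lifts with prescribed ramification}

Fix $g\in N$, of order $e$. The equation $u^e=z/(z-1)$ defines a $\langle g\rangle$-covering $C\to\P^1$, on which $g$ acts by $u\mapsto\exp(2\pi i/e)u$. It is unramified outside $\{0,1\}$. Let $C_g:=C\times^{\langle g\rangle}G$ be the induced $G$-covering of $\P^1$. The element $g$ fixes a point of $C_g$ above $z=0$.

\begin{prop}
\label{propram}
Let $(s_g)_{g\in N}$ be distinct nonsingular points of $S$, outside the branch locus of $Q$. There exists a lift $Y$ over $S\times\C$ with the following property. For each $g\in N$, the $G$-covering $Y$ is isomorphic near $(s_g,0)$ to $f_g^*C_g$, where
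$$f_g(s,z)=\varphi_g(s)+z\,\eta_g(s)$$
for some holomorphic germs with $\varphi_g(s_g)=0$, $d\varphi_g(s_g)\neq 0$ and $\eta_g(s_g)\neq 0$.
\end{prop}

\begin{proof}
Let $V$ be a disjoint union of small balls $V_g$ centered at the $s_g$, over which $Q$ is unramified. Choose trivializations $Q|_{V_g}\simeq V_g\times G$. They induce trivializations $T|_{V_g}\simeq V_g\times\Gamma$. As $g\in N$, the map $C_g\to\Gamma$ sending the class of $(u,\gamma)\in C\times G$ to $\alpha(\gamma)$ is well defined. It turns $V_g\times C_g$ into a lift over $V_g\times\P^1$. The point $u=1$ of $C$, which lies above $z=\infty$, provides a framing. Taking the disjoint union over $g\in N$, we obtain a polynomial lift over $V$, with $B=z(z-1)$.

The finite set $K:=\{s_g\}_{g\in N}$ is $\cO(S)$-convex. Apply Theorem \ref{thextension} with $R=1$ to get an affine line bundle $E$, trivialized near $K$, and a lift $Y_{\infty}$ over $E$. The bundle $E$ is a torsor under a holomorphic line bundle $\cL$. By Cartan's Theorem B, the group $H^1(S,\cL)$ vanishes, so $E$ has a holomorphic section. By the same theorem, the $1$-jets of a section of $\cL$ at the points of $K$ can be prescribed. We can therefore find a section $\varphi$ of $E$ whose expression $\varphi_g$ near $s_g$, in the given trivialization, satisfies $\varphi_g(s_g)=0$ and $d\varphi_g(s_g)\neq 0$. We can also find a section $\eta$ of $\cL$ that does not vanish on $K$. Let $\eta_g$ be its expression near $s_g$.

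The map $\iota:S\times\C\to E$ given by $\iota(s,z)=\varphi(s)+z\eta(s)$ is an isomorphism above the complement of the thin set $\{\eta=0\}$. The lift $Y:=\iota^*Y_{\infty}$ is thus well defined, and it has the required property.
\end{proof}

\begin{cor}
\label{corram}
Let $(s_g)_{g\in N}$ be as in Proposition \ref{propram}. There exists a lift over $S$ in which each $g\in N$ fixes a point above $s_g$.
\end{cor}

\begin{proof}
Let $Y$ be as in Proposition \ref{propram}, and let $i:S\to S\times\C$ be the zero section. The inverse image by $i$ of the branch locus of $Y$ is an analytic subset of $S$, which is contained in $\{\varphi_g=0\}$ near $s_g$. As $S$ is irreducible, it is thin, so the lift $i^*Y$ is defined. Near $s_g$, it is the pullback of $C_g$ by the submersion $\varphi_g$. It therefore contains a point above $s_g$ that is fixed by $g$.
\end{proof}

\subsection{Proper and independent solutions}

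\begin{lem}
\label{lemthin}
The space $S$ is not the union of fewer than $\kc$ thin subsets.
\end{lem}

\begin{proof}
It suffices to prove the same statement for the polydisc $\D_1^n$, which we do by induction on $n$. The case $n=0$ is clear. If $n\geq 1$, a thin subset of $\D_1^n$ contains at most countably many of the slices $\{c\}\times\D_1^{n-1}$. Given fewer than $\kc$ thin subsets, one can therefore find a slice that is contained in none of them, and apply the induction hypothesis to this slice.
\end{proof}

\begin{thm}
\label{thEP+}
Any finite embedding problem \eqref{EP} over $\cM(S)$ that has a weak solution has a family of proper and independent solutions indexed by $\kc$.
\end{thm}

\begin{proof}
View $\kc$ as an initial ordinal. We construct lifts $(Y_{\xi})_{\xi<\kc}$ over $S$ by transfinite induction. Assume that the $Y_{\zeta}$ have been constructed for $\zeta<\xi$. As $S$ has positive dimension, its points are thin. By Lemma \ref{lemthin}, we can thus choose distinct nonsingular points $(s_{\xi,g})_{g\in N}$ of $S$, outside the branch loci of $Q$ and of all the $Y_{\zeta}$ with $\zeta<\xi$. Let $Y_{\xi}$ be the lift given by Corollary \ref{corram} for these points. Let $\psi_{\xi}$ be a weak solution associated with it, as in \S\ref{parlifts}.

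Fix $\xi_1<\dots<\xi_k<\kc$. We prove that the corresponding homomorphism \eqref{indep} is surjective, by induction on $k\geq 0$ (for $k=0$, it is understood to be $\rho$). Assume that $k\geq 1$, and set $\psi':=(\rho,\psi_{\xi_1},\dots,\psi_{\xi_{k-1}})$. The covering of $S$ associated with $\psi'$ is unramified above the points $s_{\xi_k,g}$. Lemma \ref{lemcriterion} shows that $N\subset\psi_{\xi_k}(\ker(\psi'))$. The image of \eqref{indep} therefore contains $\{1\}\times\dots\times\{1\}\times N$, which is the kernel of the projection onto the fiber product of the first $k-1$ factors. It also surjects onto this fiber product, by the induction hypothesis. Hence \eqref{indep} is surjective.
\end{proof}

\begin{cor}
\label{corsemifree}
The group $\Gal_{\cM(S)}$ is semi-free of rank $\kc$.
\end{cor}

\begin{proof}
A meromorphic function on $S$ is determined by its germ at a nonsingular point, so $\cM(S)$ has cardinality $\kc$. It follows that $\Gal_{\cM(S)}$ has at most $\kc$ open subgroups. It has at least $\kc$ of them by Theorem \ref{thEP+}, applied with $\Gamma=1$ and $G\neq 1$. Its rank is therefore $\kc$ (see \cite[Remark 3.4]{BHH}), and it is semi-free by Theorem \ref{thEP+}.
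\end{proof}

\subsection{Regular solutions}

\begin{thm}
\label{thregular+}
If \eqref{EP} has a weak solution, there exists a connected $G$-covering $Y\to S\times\C$ such that $Y/N\simeq T\times\C$ and such that $\cM(T)$ is algebraically closed in $\cM(Y)$.
\end{thm}

\begin{proof}
Let $Y$ be as in Proposition \ref{propram}, and let $\psi:\Gal_{\cM(S\times\C)}\to G$ be the associated homomorphism. The map $Y/N\to T\times\C$ is a morphism of $\Gamma$-coverings, hence an isomorphism. As $T\times\C$ is connected, $\alpha\circ\psi$ is surjective. Lemma \ref{lemcriterion} applied with $G'=1$ shows that $\psi$ is surjective, so $Y$ is connected.

Let $u\in\cM(Y)$ be algebraic over $\cM(T)$, and let $P$ be its minimal polynomial over $\cM(S)$. Let $S'\to S$ be the Galois covering corresponding to a splitting field of $P$. Let $\psi'$ be the homomorphism associated with the covering $S'\times\C\to S\times\C$. Near $(s_g,0)$, the element $g$ fixes a point of $Y$ above each point of the hypersurface $\{f_g=0\}$. As $\eta_g(s_g)\neq 0$, this hypersurface projects onto a neighborhood of $s_g$ in $S$, so it is not contained in the branch locus of $S'\times\C$. Lemma \ref{lemcriterion} now gives $N\subset\psi(\ker(\psi'))$.

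Since $P$ splits in $\cM(S'\times\C)$, the element $u$ is fixed by $\ker(\psi')$, hence by $N$. It follows that $u\in\cM(T\times\C)$. Differentiating the equation $P(u)=0$ shows that $\partial u/\partial z=0$, so $u\in\cM(T)$.
\end{proof}

\subsection{Free absolute Galois groups}

We use two results from \cite{BHH}. First, a semi-free profinite group that is projective (equivalently, of cohomological dimension $\leq 1$) is free \cite[Theorem 3.6]{BHH}; this rests on \cite[Theorem 2.1]{HS}. Second, a closed normal subgroup with abelian quotient of a semi-free group is semi-free of the same rank \cite[Main Theorem, case V]{BHH}.

\begin{thm}
\label{thfree+}
The group $\Gal_{\cM(S)^{\ab}}$ is semi-free of rank $\kc$. In addition:
\begin{enumerate}
\item[(i)] if $S$ has dimension $1$, then $\Gal_{\cM(S)}$ is free of rank $\kc$;
\item[(ii)] if $S$ has dimension $2$, then $\Gal_{\cM(S)^{\ab}}$ is free of rank $\kc$.
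\end{enumerate}
\end{thm}

\begin{proof}
The group $\Gal_{\cM(S)}$ is semi-free of rank $\kc$ by Corollary \ref{corsemifree}, and hence so is its closed commutator subgroup $\Gal_{\cM(S)^{\ab}}$. If $S$ has dimension $1$, the first of these groups has cohomological dimension $1$ by Artin's theorem \cite[Proposition 3.7]{Gur}. If $S$ has dimension $2$, the second has cohomological dimension $1$ by Benoist's theorem \cite{Ben}. In each case, the group under consideration is semi-free and projective, hence free.
\end{proof}

\begin{rems}
(i) By a theorem of Iss'sa \cite{Iss}, a noncompact Riemann surface is determined by its field of meromorphic functions, viewed as a $\C$-algebra. Theorem \ref{thfree+} (i) shows that the absolute Galois groups of all these fields are nonetheless isomorphic.

(ii) Assertion (i) of Theorem \ref{thfree+} fails when $S$ has dimension $n\geq 2$. Indeed, choose $x_1,\dots,x_n\in\cO(S)$ forming a system of coordinates centered at a nonsingular point. Then $\cM(S)$ embeds in $\C((x_1))\cdots((x_n))$, over which the quaternion algebra $(x_1,x_2)$ is not split. The Brauer group of $\cM(S)$ is thus nonzero, and $\Gal_{\cM(S)}$ is not projective.

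(iii) When $S$ has dimension $\geq 3$, Theorem \ref{thfree+} reduces the freeness of $\Gal_{\cM(S)^{\ab}}$ to its projectivity, which we do not know how to prove.
\end{rems}

\end{document}
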